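\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Obs}{\mathcal{A}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Bal}{\mathsf{Bal}}
\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\Push}{\mathsf{Push}}
\newcommand{\TEF}{\ensuremath{\mathsf{TEF}}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\EGF}{\mathsf{EGF}}
\newcommand{\EG}{\mathsf{EG}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\Tower}{\textsc{Tower}}

\title{Analyzing Timed Pushdown Systems in Branching Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
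Timed pushdown automata attach a real-valued age to every stack symbol. Their emptiness problem is well understood, and the ages are known to add nothing to the timed languages they accept. We show that in branching time the ages are decisive, and we locate the border of decidability. We define regular sets of timed configurations and prove that they are effectively closed under Boolean operations, backward reachability and recurrent reachability. As a result, model checking is decidable for a timed logic with arbitrarily nested reachability and recurrence operators, punctual constraints and inspection of the stack. The problem is \Tower-complete. One step further, CTL model checking, reachability games and timed bisimilarity are undecidable, already with two clocks. The first two remain undecidable over a fixed time horizon. Without ages, we show that timed bisimilarity is decidable. With several stacks, our logic is decidable for boundedly many contexts, but undecidable for three phases, although such behaviors have bounded tree-width.
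\end{abstract}

\section{Introduction}

Timed automata and pushdown automata each have a rich theory of verification. For timed automata, regions decide emptiness~\cite{AD94}, and also the branching-time logic TCTL~\cite{ACD93}, games~\cite{MPS95} and timed bisimilarity~\cite{Cer92}. For pushdown automata, the predecessors of a regular set of configurations form a regular set~\cite{BEM97}, and CTL, games and bisimilarity are decidable~\cite{Wal00,Wal01,Sen05}. Recursive real-time programs need both features. A standard model for them is the timed pushdown automaton (TPDA) of Abdulla, Atig and Stenman~\cite{AAS12}, in which every stack symbol carries its age. Emptiness of TPDA is \textsc{ExpTime}-complete. Akshay, Gastin and Krishna~\cite{AGK18} gave a uniform explanation of its decidability, which also covers several stacks with boundedly many rounds: the behaviors are graphs of bounded tree-width, on which tree automata can check the timing constraints. They left as a challenge to go from reachability to model checking against timed specifications. Other work on these systems concerns properties of single runs~\cite{AAS14,Qua15,BMP18,AGJK19,CL21}. To our knowledge, the branching-time problems have not been settled.

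One might expect them to hold no surprise. If the stack is untimed, as in~\cite{BER95}, regions give a pushdown automaton that is time-abstractly bisimilar to the system, so CTL and games are decidable. Clemente and Lasota~\cite{CL15} proved that the stack of a TPDA can always be untimed without changing the timed language. The symbolic pushdown automaton of~\cite{AAS12} has even been described as time-abstractly bisimilar to the TPDA~\cite[Section~1]{AAS14}.

In this paper we show that no effective construction can have that property, and we determine what can be decided instead. (The reachability results of~\cite{AAS12,AAS14} are not affected.) The reason is that a single run destroys the stack when it reads it, whereas a branching-time property can examine the same stack many times. The stack then has to be treated as a timed word, in which symbols pushed exactly one time unit apart can be compared.

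Our first contribution is a notion of regularity for sets of timed configurations. A set is \emph{regular} if it is defined in monadic second-order logic (MSO) with the order of the stack and with constraints on differences of ages, where ages above some constant are not distinguished. We prove that regular sets are effectively closed under backward reachability and recurrent reachability (Theorem~\ref{thm:pre}). This is a dense-time counterpart of the basic theorem on pushdown systems. The obstacle is that popping traverses the stack backwards while time runs forwards, and MSO cannot match two sequences in opposite orders. We show that the pops of a run fall into boundedly many groups, each of which has a value in a finite monoid. Pushes cannot be summarized in this way, but they follow the direction of time and can be described one by one.

It follows that model checking is decidable for a logic \TEF\ that nests reachability and recurrence operators under negation. The logic has formula clocks, punctual constraints, timed automata as constraints on paths, and regular sets as atoms. The problem is \Tower-complete, and the lower bound holds for the $\EF$ fragment of CTL with one clock (Theorem~\ref{thm:mc}). For pushdown automata this fragment is \textsc{PSpace}-complete~\cite{Wal00}.

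Next, we show that the remaining operators of TCTL cannot be added. Model checking a fixed CTL formula with one until is undecidable, and so is model checking with $\EG$. Reachability games, which model controller synthesis, are undecidable too, as are timed bisimilarity and similarity (Theorem~\ref{thm:undec}). To confirm that the ages are responsible, we prove that timed bisimilarity is decidable when the stack is untimed (Theorem~\ref{thm:bisim}). This extends the theorems of both \v{C}er\=ans~\cite{Cer92} and S\'enizergues~\cite{Sen05}.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & untimed stack & timed stack\\
\hline
nested $\EF$ and $\EGF$ & decidable & \Tower-complete (Theorem~\ref{thm:mc})\\
CTL, TCTL, games & decidable & undecidable (Theorem~\ref{thm:undec})\\
timed bisimilarity & decidable (Theorem~\ref{thm:bisim}) & undecidable (Theorem~\ref{thm:undec})\\
\hline
\end{tabular}
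\end{center}

Finally, we consider several stacks. The decidability result extends to boundedly many contexts, and so to the bounded-round systems of~\cite{AGK18}. It fails for three phases (Theorems~\ref{thm:ctx} and~\ref{thm:phase}). Hence bounded tree-width, which suffices for emptiness, does not suffice for two nested reachability operators.

We use several known ideas. Our encoding of configurations is a version of the stacking construction of Ouaknine, Rabinovich and Worrell~\cite{ORW09}. Splitting a run at its lowest stack is classical for pushdown systems. Copying information at distance exactly one goes back to Alur and Dill~\cite{AD94}, and we use Defender's forcing~\cite{JS08} for bisimilarity. Auxiliary clocks shared by two systems are also used for bisimilarity of finite timed automata, see~\cite{LL26}. The closest undecidability results concern different storage. Bisimilarity is undecidable for pushdown register automata~\cite{MRT25}, which can push data values in any order, and games are undecidable for recursive timed automata~\cite{KMT14}, which can suspend clocks. A TPDA can do neither. The border between $\EF$, $\EGF$ and until resembles the one found by L\"oding for ground tree rewriting~\cite{Lod02}.

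\section{Configurations and properties of timed systems}

\subsection{Preliminaries: timed pushdown automata}

Intervals have endpoints in $\mathbb N$, may be open or closed at either end, and may be unbounded. A TPDA is a tuple $\Sys=(Q,q_0,\Sigma,\Gamma,X,\Delta)$ with finite sets of states, actions, stack symbols, clocks and transitions. A transition has the form $(q,g,a,\st{op},R,q')$. The guard $g$ is a conjunction of constraints $x\in I$, and $R\subseteq X$ is the set of clocks to be reset. The operation $\st{op}$ is one of the following:
\begin{enumerate}
\item $\st{nop}$, which leaves the stack alone;
\item ${\downarrow}_\gamma$, which pushes $\gamma$ with age $0$;
\item ${\uparrow}_\gamma^I$, which pops the top symbol, provided that it is $\gamma$ and its age lies in $I$.
\end{enumerate}
The stack is \emph{untimed} if all pops use $I=[0,\infty)$. This is the model of~\cite{AGK18}, with open intervals added. In~\cite{AAS12} a symbol may also be pushed with a positive age. Our lower bounds apply to that variant, but our upper bounds rely on the stack being sorted by age.

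A \emph{configuration} is a triple $c=(q,\nu,\sigma)$, where $\nu$ is a clock valuation and $\sigma=(\gamma_1,\alpha_1)\cdots(\gamma_n,\alpha_n)$ lists the stack from bottom to top, with ages $\alpha_1\ge\dots\ge\alpha_n$. We write $\overline\sigma=\gamma_1\cdots\gamma_n$. Clocks and ages may take the value $\infty$, which belongs exactly to the unbounded intervals. The initial configuration has state $q_0$, all clocks $0$ and an empty stack. A \emph{move} either executes a transition or is a delay $d\ge0$, which adds $d$ to all clocks and ages and leads to $c+d$. A \emph{run} is a sequence of moves, and it is \emph{divergent} if its delays have infinite sum. Timed bisimilarity $\sim$ and timed similarity are the usual notions for this transition system, labelled with actions and delays.

\begin{theorem}[\cite{AAS12,CL15}]\label{thm:empt}
It is decidable in exponential time whether a TPDA can reach a given state with an empty stack, even if guards may compare differences of clocks with integers.
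\end{theorem}

\subsection{Configurations as charts}\label{sec:charts}

Fix an integer $K\ge1$, the \emph{window}. A \emph{track} is a finite sequence of points. Each point has a label and a \emph{stamp} in $[-K,K]\cup\{-\infty\}$, and the stamps are non-decreasing. A point with stamp $-\infty$ is \emph{old}. A \emph{chart} is a tuple of tracks over fixed, pairwise disjoint, finite alphabets.

We use MSO over the points of a chart. There are predicates for the labels and for the order within each track. There are also atoms $s-s'\le k$ with $k\in\mathbb Z$, where $s$ and $s'$ are stamps of points or the constant $0$. Such an atom is false if one of its stamps is $-\infty$. A set of charts is \emph{definable} if it is the set of models of a sentence.

A \emph{warp} is an increasing bijection $\pi$ of $\mathbb R$ with $\pi(0)=0$ and $\pi(t+1)=\pi(t)+1$. We put $\pi(-\infty)=-\infty$. Warps preserve all atoms.

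The \emph{code} of a chart is the following word. First list the old points, track by track. Then list the other points, sorted by fractional part of the stamp, then by integer part, then by track, then by position. For each point write its label and the integer part of its stamp (or $-\infty$). For a point that is not old, add a flag telling whether its fractional part exceeds that of the previous such point, or exceeds $0$ if there is none. Two charts have the same code iff a warp maps one to the other, as one sees by interpolating linearly between the fractional parts.

\begin{lemma}\label{lem:code}
A set of charts is definable iff it consists of all charts with codes in some regular language. Definable sets are closed under Boolean operations and under \emph{hiding}, that is, deleting some tracks from all charts of the set. All of this is effective.
\end{lemma}

\begin{proof}
The codes form a regular language. The points of a chart are the positions of its code. The truth of $s-s'\le k$ is determined by the two integer parts and the order of the two fractional parts. Conversely, since stamps are bounded, these data are expressed by Boolean combinations of atoms. So the chart and its code are first-order definable in each other, and the first statement follows from the equivalence of MSO and finite automata on words.

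On codes, hiding erases some letters and passes their flags on to the next remaining letter. This is a rational transduction, so it preserves regularity. Suppose that the code of $\chi'$ arises in this way from the code of $\chi$. Then a warp maps the visible part of $\chi$ to $\chi'$, and the image of $\chi$ is an extension of $\chi'$ with the same code as $\chi$. So the transduction describes hiding exactly.
\end{proof}

Hiding lets us quantify existentially over additional tracks, and in particular over additional stamps.

The \emph{chart of a configuration} $(q,\nu,\sigma)$ has a stack track with a point labelled $\gamma_j$ and stamped $-\alpha_j$ for each $j$. It also has a one-point track labelled $q$ and stamped $0$, and for each clock $x$ a one-point track stamped $-\nu(x)$. Stamps below $-K$ are replaced by $-\infty$. A set $\Phi$ of configurations is \emph{$K$-regular}, or just \emph{regular}, if it consists of the configurations whose charts satisfy some sentence. An example is ``no two pending calls were made exactly one time unit apart during the last $K$ time units''. A $K$-regular set is $K'$-regular for every $K'\ge K$.

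We will often use the following observation. Suppose that formulas select, in some chart, a point with stamp $T$, a point for each clock stamped with the time of its last reset, and a sequence of points giving stack symbols and their push times. Together with a state, these \emph{describe} a configuration $c'$ at time $T$. If $\Phi$ is regular, then $c'\in\Phi$ can be expressed in MSO. Indeed, relativize the sentence for $\Phi$ to the selected points, counting a point once for each of its roles. Then replace the constant $0$ by $T$, and treat stamps below $T-K$ as $-\infty$.

For each $n$, the tuples of $n$ stamps fall into finitely many orbits under warps, which we call \emph{cells}. Each cell is defined by a quantifier-free formula and contains a tuple whose finite entries are rational. The cell of the clock stamps in the chart of $(q,\nu,\sigma)$ is the classical \emph{region} $[\nu]$ of $\nu$.

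\subsection{A timed logic of nested reachability}

We let $X$ contain \emph{formula clocks}, which $\Sys$ neither tests nor resets. An \emph{observer} $\Obs$ is a timed automaton over $\Sigma$, with an initial state and accepting states, that resets formula clocks only. The product $\Sys\times\Obs$, synchronized on actions, is a TPDA. The formulas of \TEF\ are
\[
\varphi::=\Phi\mid\neg\varphi\mid\varphi\vee\varphi\mid z.\varphi\mid\langle\Obs\rangle\varphi\mid\langle\Obs\rangle^\infty\varphi .
\]
Here $\Phi$ is a regular set, given by a window and a sentence. This covers states and clock constraints. The formula $z.\varphi$ resets the formula clock $z$ and evaluates $\varphi$. For the last two cases, start $\Sys\times\Obs$ from $c$ and the initial state of $\Obs$. Call a configuration of the product a \emph{goal} if $\Obs$ is in an accepting state and $\varphi$ holds. Then $c\models\langle\Obs\rangle\varphi$ if some run reaches a goal, and $c\models\langle\Obs\rangle^\infty\varphi$ if some divergent run visits goals at arbitrarily late times.

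The trivial observer gives the operators $\EF$ and $\EGF$. From these we get $\AG\varphi=\neg\EF\neg\varphi$ and $\EF_I\varphi=z.\EF(z\in I\wedge\varphi)$. An observer that accepts after one transition gives $\EX\varphi$, meaning that some transition leads at once to $\varphi$. MITL formulas over actions translate into timed B\"uchi automata~\cite{BGHM17}, so they can be used under either path quantifier.

What \TEF\ lacks is a way to impose a subformula all along a run. The formula $\st E[\varphi\Until\psi]$ asks for a run to $\psi$ whose earlier configurations satisfy $\varphi$. The formula $\EG\varphi$ asks for a divergent run whose configurations all satisfy $\varphi$. It makes no difference below whether $\varphi$ is also required in the middle of delays.

\section{Predecessors of regular sets}\label{sec:pre}

Let $\Pre^*(\Phi)$ be the set of configurations from which some run reaches $\Phi$. Let $\Rec(\Phi)$ be the set of those from which some divergent run visits $\Phi$ at arbitrarily late times. This section proves our main positive result.

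\begin{theorem}\label{thm:pre}
Let $K$ be at least every constant of the TPDA $\Sys$. If $\Phi$ is $K$-regular, then $\Pre^*(\Phi)$ and $\Rec(\Phi)$ are effectively $K$-regular.
\end{theorem}

Replacing the values above $K$ in a configuration by $\infty$ changes neither the available runs nor the charts met along them. We make this replacement at the start of a run, and let the run begin at time $0$. We represent a clock by the time of its last reset and a symbol by the time of its push. Guards and atoms compare differences of such times with integers. Therefore, applying a warp to all times in a run gives a run with the same transitions, and corresponding configurations have the same code.

A finite run is an \emph{ascent} if it pops no symbol of its initial stack, and a \emph{descent} if it pops every symbol that it pushes. It is \emph{balanced} if it is both. A descent consists of balanced runs separated by \emph{outer pops}, and an ascent consists of balanced runs separated by \emph{outer pushes}. Cutting a run at a lowest stack splits it into a descent and an ascent. With the evident notation,
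\begin{equation}\label{eq:split}
\Pre^*(\Phi)=\Pre_\searrow(\Pre_\nearrow(\Phi)).
\end{equation}
A run is \emph{short} if it lasts at most $K$. We write $\Pre^{\st s}_\searrow$ and $\Pre^{\st s}_\nearrow$ for the predecessors along short descents and short ascents. We first summarize balanced runs, then treat short runs, and then reduce long runs to short ones.

\subsection{Summaries of balanced runs}

A \emph{snapshot} is a triple $s=(q,t,r)$ of a state, a time $t\in[0,K]$ and reset times $r\colon X\to[-K,t]\cup\{-\infty\}$. A relation on snapshots is \emph{invariant} if it is closed under warps. For each pair of states, such a relation is a union of cells, and so it is quantifier-free definable. There are finitely many invariant relations. They are closed under composition, written $R;R'$ for ``first $R$, then $R'$'', which is computed by inspecting the cells of triples of snapshots.

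Let $\Bal$ relate $s$ to $s'$ if a balanced run leads from $s$ to $s'$. This does not depend on the stack. For runs of arbitrary duration, write $(q,\rho)\Rightarrow(q',\rho')$ if a balanced run leads from state $q$ with some valuation in the region $\rho$ to state $q'$ with some valuation in the region $\rho'$.

\begin{lemma}\label{lem:bal}
The relation $\Bal$ is invariant, and both $\Bal$ and $\Rightarrow$ are computable. If $(q,\rho)\Rightarrow(q',\rho')$, then such a balanced run starts from \emph{every} valuation in $\rho$.
\end{lemma}

\begin{proof}
Invariance and the last statement follow by applying warps to runs. So it suffices to test one rational representative of each cell of pairs of snapshots, and one of each region $\rho$. Replace $-\infty$ by $-K-1$ in the representative, and multiply it and all constants of $\Sys$ by a common denominator. Precede $\Sys$ by transitions that set up the starting valuation, by resetting the clocks at prescribed times measured on a fresh clock. Follow it by a transition to a new state that tests the required end. For $\Bal$, this tests the exact duration and clock values. For $\Rightarrow$, it tests the scaled constraints that define $\rho'$. Now apply Theorem~\ref{thm:empt}.
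\end{proof}

\subsection{Short descents}

\begin{lemma}\label{lem:desc}
If $\Phi$ is regular, then $\Pre^{\st s}_\searrow(\Phi)$ is effectively regular.
\end{lemma}

\begin{proof}
Call the $2K+2$ intervals $[0,0],(0,1),[1,1],\dots,[K,K],(K,\infty]$ \emph{bands}. Every interval used by $\Sys$ is a union of bands. For a band $J$ and a symbol $\gamma$, let $\Pop_J(\gamma)$ relate two snapshots if the second arises from the first by a transition whose guard holds and whose operation is ${\uparrow}^I_\gamma$ with $J\subseteq I$. The actual stack is ignored here. This relation is invariant and computable. Put $h_J(\varepsilon)=\Bal$ and
\[
h_J(\gamma_1\cdots\gamma_n)=\Bal;\Pop_J(\gamma_n);\Bal;\cdots;\Pop_J(\gamma_1);\Bal .
\]
Since $\Bal;\Bal=\Bal$, we have $h_J(vv')=h_J(v');h_J(v)$. As $h_J$ takes finitely many values, the language $\{v\mid h_J(v)=R\}$ is effectively regular for every $R$. Let $N=4K+5$.

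\begin{claim}
Let $s_0$ be the snapshot of $(q,\nu,\sigma\tau)$ at time $0$. A short descent from this configuration removes exactly $\tau$ and ends in the snapshot $s_N$ iff there are snapshots $s_1,\dots,s_{N-1}$, bands $J_1,\dots,J_N$ and a factorization $\tau=\tau_N\cdots\tau_1$ with the following properties for all $1\le i\le N$, where $t_i$ is the time of $s_i$:
\begin{enumerate}
\item $(s_{i-1},s_i)\in h_{J_i}(\overline{\tau_i})$;
\item if $\tau_i$ is not empty, then the age of its top symbol at time $t_{i-1}$ and the age of its bottom symbol at time $t_i$ both lie in $J_i$.
\end{enumerate}
\end{claim}

Assume the two properties. At any time in $[t_{i-1},t_i]$, the age of any symbol of $\tau_i$ lies between the two ages in (2), hence in $J_i$. So all the pops promised by (1) are legal, and we obtain the descent.

Conversely, consider such a descent. Each outer pop comes no earlier than the previous one and removes a symbol pushed no later. So the ages at the outer pops are non-decreasing, and the outer pops form at most $2K+2$ consecutive groups, one for each band. Cut the run just before the first pop and just after the last pop of each group. This gives at most $N$ pieces, which we pad with empty ones. The pieces outside the groups are balanced, and we give them $\tau_i=\varepsilon$. Both properties hold, which proves the claim.

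To express the claim in MSO, put the times and reset times of $s_1,\dots,s_N$ on hidden one-point tracks and quantify over the cuts in the stack. Take a disjunction over the states, the bands and the values $R_i=h_{J_i}(\overline{\tau_i})$. Property (1) becomes a regular condition on a factor of the stack together with the quantifier-free condition $(s_{i-1},s_i)\in R_i$. Property (2) is a Boolean combination of atoms. Finally, $s_N$ and $\sigma$ describe the last configuration, so we can require that it lie in $\Phi$.
\end{proof}

\subsection{Short ascents}

Here the times of the outer pushes must be kept, because $\Phi$ may compare each of them with other stamps.

\begin{lemma}\label{lem:asc}
If $\Phi$ is regular, then $\Pre^{\st s}_\nearrow(\Phi)$ is effectively regular.
\end{lemma}

\begin{proof}
Let $\Push(\gamma)$ be the invariant relation given by one transition that pushes $\gamma$, and put $\Push(\varepsilon)=\Bal$. A short ascent from the snapshot $s_0$ amounts to snapshots $s_j=(q_j,t_j,r_j)$ and letters $\beta_j\in\Gamma\cup\{\varepsilon\}$, for $1\le j\le m$ with $m\ge1$, such that
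\begin{equation}\label{eq:steps}
(s_{j-1},s_j)\in\Push(\beta_j)\qquad\text{for all }j.
\end{equation}
Record this sequence on one hidden track. For each $j$ in turn, list a point with label $\hat x$ and stamp $r_j(x)$ for every clock $x$ with $r_j(x)\ne r_{j-1}(x)$, in order of stamps. These stamps lie in $[t_{j-1},t_j]$. Then add a \emph{marker} with label $(q_j,\beta_j)$ and stamp $t_j$.

Conversely, every track over these labels that has stamps in $[0,K]$ and ends with a marker determines a sequence of snapshots. The value $r_j(x)$ is the stamp of the last $\hat x$ before the $j$-th marker, or the initial stamp of $x$ if there is none. The point that supplies $r_j(x)$ is first-order definable from the marker. So~\eqref{eq:steps} is a first-order condition on consecutive markers. The last configuration is described by $s_m$ and by the initial stack followed by the markers with $\beta_j\ne\varepsilon$. We require that it lie in $\Phi$.
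\end{proof}

\subsection{Long runs}

For a regular set $\Phi$, a state $q$ and a region $\rho$, let $\Phi[q,\rho]$ be the set of words $v\in\Gamma^*$ such that $\Phi$ contains the configurations with state $q$, valuation in $\rho$, and stack $v$ with all ages $\infty$. These configurations have the same code, so $\Phi[q,\rho]$ is well defined and effectively regular. In the other direction, suppose that we are given a regular language $L_{q,\rho}$ for each $q$ and $\rho$. Then the set of all $(q,\nu,\sigma)$ with $\overline\sigma\in L_{q,[\nu]}$ is regular.

\begin{lemma}\label{lem:long}
If $\Phi$ is regular, then $\Pre_\searrow(\Phi)$ and $\Pre_\nearrow(\Phi)$ are effectively regular.
\end{lemma}

\begin{proof}
Add a clock $z$ that $\Sys$ and $\Phi$ ignore. Regions now include $z$. We use two finite graphs whose vertices are pairs of a state and a region. Both contain the relation $\Rightarrow$ as unlabelled edges.

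\medskip\noindent\textbf{Descents.}
Add an edge labelled $\gamma$ from $(q,\rho)$ to $(q',\rho[R:=0])$ if $z>K$ holds in $\rho$ and there is a transition $(q,g,a,{\uparrow}^I_\gamma,R,q')$ with $I$ unbounded and $\rho\models g$. Let $\Psi$ consist of the configurations $(q,\nu,\sigma)$ for which $\overline\sigma=vv'$, some path labelled with the reverse of $v'$ leads from $(q,[\nu])$ to a vertex $(q',\rho')$ with $z>K$, and $v\in\Phi[q',\rho']$. The set $\Psi$ is regular. We claim that
\[
c\in\Pre_\searrow(\Phi)\iff c\in\Pre^{\st s}_\searrow(\Phi)\ \text{ or }\ (c,z{=}0)\in\Pre^{\st s}_\searrow(\Psi).
\]
Along a run from $(c,z{=}0)$, every symbol of the initial stack has age at least $z$. Once $z>K$, these symbols are old and their ages lie exactly in the unbounded intervals.

Take a descent to $\Phi$ that is not short. Cut it after the last outer pop made at a time at most $K$, or at the start if there is none. The first part is a short descent, and the second part gives a path as in the definition of $\Psi$. Conversely, after a short descent to $\Psi$, we can follow the path edge by edge. The unlabelled edges are realized by Lemma~\ref{lem:bal}, and the pops are legal because $z>K$. At the end the whole stack is old, so the configuration lies in $\Phi$.

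\medskip\noindent\textbf{Ascents.}
This time add an edge labelled $\gamma$ from $(q,\rho)$ to $(q',\rho[R\cup\{z\}:=0])$ for each transition $(q,g,a,{\downarrow}_\gamma,R,q')$ with $\rho\models g$. Put $\Xi=\Pre^{\st s}_\nearrow(\Phi\cap\{z>K\})$. Let $\Psi'$ consist of the configurations $(q,\nu,\sigma)$ for which some path, labelled $v$ say, leads from $(q,[\nu,z{=}0])$ to a vertex $(p,\rho)$ with $\overline\sigma v\in\Xi[p,\rho]$. Regular languages are closed under right quotient, so $\Psi'$ is regular. We claim that
\[
\Pre_\nearrow(\Phi)=\Pre^{\st s}_\nearrow(\Phi)\cup\Psi'.
\]
Take an ascent to $\Phi$ of duration $T>K$. Cut it just before the first outer push made at a time at least $T-K$, or at the end if there is none. Reset $z$ at the start and at the outer pushes of the first part. The first part gives a path. The second part is a short ascent that ends with $z>K$. It never pops the symbols present at the cut, and they are old when it ends. So it still reaches $\Phi$ if their ages are replaced by $\infty$, and the initial configuration lies in $\Psi'$.

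Conversely, following a path gives an ascent to a configuration $c_1$ in which all ages are at least $z$. By the definition of $\Xi[p,\rho]$, a short ascent leads to $\Phi\cap\{z>K\}$ from the copy of $c_1$ with all ages $\infty$. The same moves are legal from $c_1$. Since $z>K$ at the end, they lead to a configuration with the same chart, which therefore lies in $\Phi$.

\medskip
The two claims and Lemmas~\ref{lem:desc} and~\ref{lem:asc} give the result.
\end{proof}

By~\eqref{eq:split}, this proves Theorem~\ref{thm:pre} for $\Pre^*$.

\subsection{Recurrence}

\begin{lemma}\label{lem:rec}
If $\Phi$ is regular, then $\Rec(\Phi)$ is effectively regular.
\end{lemma}

\begin{proof}
Take a deterministic automaton for the codes of $\Phi$, with the stack as the first track. The \emph{class} of $v\in\Gamma^*$ is the state that it reaches after reading $v$ as a sequence of old points. The \emph{profile} of $(q,\nu,\sigma)$ consists of $q$, $[\nu]$ and the class of $\overline\sigma$. A \emph{lap} is an ascent that visits $\Phi$ more than $K$ time units after its start.

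Suppose that a lap leads from $c$ to profile $p'$, and that $\tilde c$ has the same profile as $c$. A warp turns the lap into an ascent from $\tilde c$. At the visit, both initial stacks are old. The two codes therefore begin with words of the same class and continue identically. So the new ascent is a lap, and it also ends in profile $p'$. Write $p\to p'$ if the configurations of profile $p$ have a lap to profile $p'$.

This relation is decidable. Choose $c$ of profile $p$ with a rational valuation and all ages $\infty$. Replace its stack symbols by copies that no transition pops, and that $\Phi$ and the classes treat as the originals. Add a clock $z$ with value $0$. Let $P'$ be the regular set of configurations of profile $p'$. Then $p\to p'$ iff
\[
c\in\Pre^*\bigl(\Phi\cap\{z>K\}\cap\Pre^*(P')\bigr),
\]
which we can test by the part of Theorem~\ref{thm:pre} already proved.

Let $G$ be the regular set of configurations whose profile starts an infinite $\to$-path. We claim that $\Rec(\Phi)=\Pre^*(G)$. From $G$ we can concatenate infinitely many laps, and each lasts more than $K$. Conversely, take a divergent run that visits $\Phi$ at arbitrarily late times. Call a position \emph{low} if the stack is never lower afterwards. There are infinitely many low positions, since every suffix of the run has a lowest stack. The run between two low positions is an ascent, and it is a lap if they are far enough apart. So the run reaches $G$.
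\end{proof}

This completes the proof of Theorem~\ref{thm:pre}.

\section{Model checking nested reachability}\label{sec:mc}

The class \Tower\ consists of the problems solvable in time bounded by a tower of exponentials of elementary height. Completeness is with respect to elementary reductions~\cite{Sch16}.

\begin{theorem}\label{thm:mc}
Deciding whether the initial configuration of a TPDA satisfies a \TEF\ formula is \Tower-complete. Hardness holds for TPDA with one clock $x$ and constants at most $2$, and for formulas built from states, $x=0$, Boolean connectives and $\EF$.
\end{theorem}

\begin{proof}
\textbf{Upper bound.}
Let $K\ge1$ bound all constants and windows in the input. By induction, every subformula defines an effectively $K$-regular set. Boolean connectives are handled by Lemma~\ref{lem:code}. For $z.\varphi$, describe the configuration in which $z$ has stamp $0$. For the two modalities, apply Theorem~\ref{thm:pre} to $\Sys\times\Obs$ and the set of goals, and then fix the initial state of $\Obs$.

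For the complexity, represent each regular set by a deterministic automaton on codes. Acceptance by such an automaton is an existential MSO statement. Every sentence in Section~\ref{sec:pre} is assembled from such statements and from first-order conditions by a fixed pattern of quantifier blocks. So its alternation depth is bounded by an absolute constant. Its size is elementary in the size of the input and of the automata already built, as are the numbers of cells, regions, invariant relations and profiles. Each operator of the formula thus costs a fixed number of exponentials.

\medskip\noindent\textbf{Lower bound.}
Satisfiability of MSO on finite words is \Tower-hard~\cite{Sto74,Sch16}. Write a sentence in prenex form with set quantifiers only, and translate its quantifier-free part into a finite automaton $\mathcal N$ over $\{0,1\}^m$. This is an elementary reduction to the following question, where each $Q_i$ is $\exists$ or $\forall$: is there $n\ge1$ such that
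\begin{equation}\label{eq:qbf}
Q_1w_1\in\{0,1\}^n\ \cdots\ Q_mw_m\in\{0,1\}^n:\quad \mathcal N\text{ accepts the word with components }w_1,\dots,w_m\,?
\end{equation}

The TPDA pushes a bottom marker and then \emph{rows} $0,\dots,m$. Row $i$ is a nonempty sequence of symbols $(i,v)$ with $v\in\{0,1\}^i$, pushed under the guard $x<1$. After row $i$, a transition with guard $x=1$ resets $x$ and enters the state $\st{end}_i$. Two transitions leave $\st{end}_i$, both with guard $x=0$. One starts checker $i$. The other starts row $i+1$ or, if $i=m$, the evaluation. So row $i$ is pushed during $[i,i+1)$. The evaluation pops row $m$, runs $\mathcal N$ backwards on its vectors, and enters $\st{acc}$ if $\mathcal N$ accepts.

Row $0$ is \emph{good} if its push times are distinct. Row $i\ge1$ is \emph{good} if its push times are distinct, they are exactly those of row $i-1$ increased by $1$, and each vector extends by one bit the vector pushed one time unit earlier.

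Checker $i$ waits for any amount of time, resets $x$, and pops the whole stack under the guard $x=0$. Using the intervals of its pops, it notes the symbols of row $i$ with age exactly $1$ and the symbol of row $i-1$ with age exactly $2$. It enters $\st{err}_i$ if it finds two such symbols in row $i$. For $i\ge1$ it also does so if it finds a symbol in only one of the two rows, or two symbols whose vectors do not match. This scan takes place at time $t+1$ for an arbitrary $t\ge i$, and it inspects the symbols pushed at times $t$ and $t-1$. Hence, if the earlier rows are good, then
\[
\st{good}_i=\st{end}_i\wedge x=0\wedge\neg\EF\,\st{err}_i
\]
holds on entering $\st{end}_i$ iff row $i$ is good.

Put $\psi_{m+1}=\EF\,\st{acc}$. For $0\le i\le m$, put $\psi_i=\EF(\st{good}_i\wedge\psi_{i+1})$ if $i=0$ or $Q_i=\exists$, and $\psi_i=\AG(\st{good}_i\to\psi_{i+1})$ otherwise. A good row $0$ can have any length $n\ge1$. Given good earlier rows, the good rows $i$ correspond exactly to the words $w_i\in\{0,1\}^n$. So $\psi_0$ holds initially iff~\eqref{eq:qbf} holds for some $n$.
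\end{proof}

\section{Until, games and bisimilarity}

In a \emph{reachability game} on a TPDA, the states are divided between Eve and Adam. The owner of the current state chooses a delay followed by a transition, and loses if no such choice is possible. Eve also wins if a target state is reached. All infinite plays that avoid the target are won by Adam.

\subsection{Undecidability with a timed stack}

Let $\st{query}$, $\st{check}$, $\st{ok}$ and $\st{acc}$ be propositions that stand for sets of states, and put
\[
\st{safe}=\neg\st{query}\vee\EX(\st{check}\wedge\EF\,\st{ok}).
\]

\begin{theorem}\label{thm:undec}
The following problems are undecidable for TPDA with two clocks and constants at most $3$:
\begin{enumerate}
\item model checking the CTL formula $\st E[\st{safe}\Until\st{acc}]$, also if the until is bounded by $3$ time units and the $\EF$ by $1$;
\item model checking $\EG(\st{safe}\wedge(z\le3\vee\st{acc}))$, where $z$ is an additional formula clock;
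\item deciding whether Eve wins a reachability game, also if she must win within $4$ time units;
\item timed bisimilarity and timed similarity.
\end{enumerate}
\end{theorem}

The idea is that a word pushed during one time unit can be read again, from the bottom upwards, in each later time unit. The automaton guesses the letters, and a side branch verifies each guess. Meanwhile the top of the stack is free for other work.

\begin{proof}
We reduce from Post's correspondence problem. Let $A$ and $B$ be disjoint alphabets and let $f_1,f_2\colon A^*\to B^*$ be morphisms. The question is whether $f_1(u)=f_2(u)$ for some $u\in A^+$. Writing $w^R$ for the reverse of $w$, this holds iff the two languages
\[
L_i=\{{\triangleright}\,u\,f_i(u)^R\,{\triangleleft}\mid u\in A^+\},\qquad i=1,2,
\]
intersect. Let $P_i$ be the obvious pushdown automaton for $L_i$. It reads $\triangleright$ first and $\triangleleft$ last, reads these letters nowhere else, and begins and ends with an empty stack. We take its stack alphabet disjoint from $A\cup B\cup\{\triangleright,\triangleleft\}$.

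\medskip\noindent\textbf{The automaton.}
The TPDA $\Sys$ first pushes a \emph{tape} $b_0\cdots b_n\in{\triangleright}(A\cup B)^*{\triangleleft}$. Each of these pushes has guard $x>0$ and resets $x$, so the push times satisfy $s_0<\dots<s_n$. Then come two \emph{passes}. In pass $i$, the automaton simulates $P_i$ on top of the tape. When both passes have accepted, it enters $\st{acc}$.

Whenever $P_i$ needs an input letter, $\Sys$ makes a \emph{query}. It guesses a letter $b$, resets one of its two clocks, and enters a $\st{query}$ state that remembers $i$ and $b$. The clocks take turns, and the passes make no other resets. We write $\mathit{new}$ for the clock just reset and $\mathit{prev}$ for the other one. Two $\st{nop}$ transitions leave a query state, both with guard $\mathit{new}=0$. The first continues the simulation with the letter $b$. The second leads to a $\st{check}$ state, from which $\Sys$ behaves as follows:
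\begin{itemize}
\item it pops any number of symbols;
\item it pops $b$ with age exactly $i$, under the guard $\mathit{new}=0$;
\item unless $b={\triangleright}$, it pops one more symbol with age exactly $i+1$, under the guard $\mathit{prev}=1$;
\item it enters $\st{ok}$.
\end{itemize}
A query \emph{succeeds} if $\st{ok}$ is reachable from its check state. Suppose that it is made at time $t$, and the preceding query at time $t'$. Then it succeeds iff there is $j$ such that
\begin{equation}\label{eq:query}
b_j=b,\qquad s_j=t-i,\qquad\text{and, unless }b={\triangleright},\quad s_{j-1}=t'-i\ \text{ and }\ t\le t'+1.
\end{equation}

\begin{claim}\label{cl:pcp}
$L_1\cap L_2\ne\emptyset$ iff some run reaches $\st{acc}$ and all of its queries succeed. In that case, the run can be chosen to last less than $3$, and each query can be verified within one time unit.
\end{claim}

Consider such a run and its pass $i$. Number the queries of the pass from $0$. We show by induction that query $m$ returns $b_m$ and is made at time $s_m+i$. Query $0$ returns $\triangleright$, which occurs only at position $0$, so this follows from~\eqref{eq:query}. For query $m+1$, condition~\eqref{eq:query} gives $s_{j-1}=s_m$. As push times are distinct, $j=m+1$. The last query returns $\triangleleft$, which occurs only at position $n$. So both $P_1$ and $P_2$ accept the tape.

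Conversely, push a word of $L_1\cap L_2$ at times $0<s_0<\dots<s_n<1$. Make query $m$ of pass $i$ at time $s_m+i$, and execute the operations of $P_i$ without delay. Then~\eqref{eq:query} always holds. This proves the claim.

\medskip\noindent\textbf{Formulas.}
On entering a query state, $\st{safe}$ holds iff the query succeeds. The run just constructed never delays in a query state. So (1) follows from Claim~\ref{cl:pcp}. For (2), a divergent run that witnesses the formula must reach $\st{acc}$, and the run above can delay in $\st{acc}$ forever.

\medskip\noindent\textbf{Games.}
Give the query states to Adam and all other states to Eve, with targets $\st{acc}$ and $\st{ok}$. If $L_1\cap L_2\ne\emptyset$, Eve follows the run of Claim~\ref{cl:pcp} and verifies a query if Adam asks for it. She wins within $4$ time units. Conversely, let Adam continue after each successful query and move to the check state at the first unsuccessful one. Eve can beat this strategy only by reaching $\st{acc}$ with all queries successful. This proves (3).

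\medskip\noindent\textbf{Bisimilarity.}
Take two copies $\st L$ and $\st R$ of $\Sys$, without the transitions that leave query states. Give each remaining transition an action of its own, the same in both copies. In copy $\st L$ only, add a loop with a new action $\st{win}$ to $\st{acc}$ and $\st{ok}$. For each query state $r$, with successors $n_1$ and $n_2$ in $\Sys$, add states $u_0,u_1,u_2$. Add the following $\st{nop}$ transitions for $j=1,2$, all with guard $\mathit{new}=0$:
\[
r^{\st L}\xrightarrow{e}u_0,\quad r^{\st L}\xrightarrow{e}u_j,\quad r^{\st R}\xrightarrow{e}u_j,\qquad
u_0\xrightarrow{j}n_j^{\st L},\quad u_j\xrightarrow{j}n_j^{\st R},\quad u_j\xrightarrow{3-j}n_{3-j}^{\st L}.
\]
Suppose that Eve wins the game. In the simulation game, Attacker plays her strategy in copy $\st L$, and Defender has to copy her moves. At a query state Attacker moves to $u_0$. Defender must answer with some $u_j$, and Attacker plays $j$, which leads to the pair $(n_j^{\st L},n_j^{\st R})$. So Defender makes exactly Adam's choices, and eventually Attacker plays $\st{win}$. Hence copy $\st R$ does not simulate copy $\st L$.

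Suppose that Eve does not win. Relate two configurations with the same valuation and stack in the following cases:
\begin{itemize}
\item they are equal;
\item they are the two copies of a configuration from which Eve does not win;
\item their states are $(u_0,u_j)$, and Eve does not win from state $n_j$ with this valuation and stack;
\item their states are $(r^{\st L},r^{\st R})$ or $(u_0,u_j)$, and $\mathit{new}>0$.
\end{itemize}
This relation is a bisimulation. If Eve does not win from one of her configurations, then it is not a target, and she does not win after any delay or transition. At a query state with $\mathit{new}=0$, she does not win from some $n_j$. The move to $u_0$ is answered by the move to $u_j$, and every other transition can be answered so as to reach equal configurations. From $(u_0,u_j)$, action $j$ leads to the second case and action $3-j$ to the first. In the last case only delays are possible. So the two initial configurations are bisimilar, which proves (4).
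\end{proof}

The guard $x>0$ is the only one in $\Sys$ that is not closed. For (1), it can be moved into the formula: visit a special state before each push of the tape, and let $\st{safe}$ require $\neg(x=0)$ there. So model checking is also undecidable for the closed TPDA of~\cite{AGK18}.

\subsection{Bisimilarity with an untimed stack}

For finite timed automata, bisimilarity is decided on the regions of the product of the two systems~\cite{Cer92}. Here that product would have two stacks. We therefore abstract each system separately, relative to a common set of reference clocks.

\begin{theorem}\label{thm:bisim}
Timed bisimilarity is decidable for TPDA with an untimed stack.
\end{theorem}

\begin{proof}
By taking a disjoint union, we compare two configurations of one automaton $\Sys$, both with all clocks $0$. We ignore ages. Let $Y$ be a set of $2|X|+1$ new clocks. We build a pushdown automaton $U$ without silent moves. Its states are the pairs of a state of $\Sys$ and a region over $X\cup Y$, and it has three kinds of actions.
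\begin{itemize}
\item An action $a\in\Sigma$ executes a transition of $\Sys$ on the region and the stack.
\item An action $y\in Y$ resets $y$.
\item The action $\st{next}$ leads to the first time successor of the region whose restriction to $Y$ is different, if there is one.
\end{itemize}
For a configuration $c$ and a valuation $\eta$ of $Y$, let $[c,\eta]$ be the corresponding configuration of $U$. Say that $\eta$ \emph{covers} $c_1$ and $c_2$ if every clock value in $c_1$ or $c_2$ is a value of $\eta$. We show that, in this case, $c_1\sim c_2$ iff $[c_1,\eta]$ and $[c_2,\eta]$ are bisimilar in $U$. The zero valuation covers the given configurations, and bisimilarity of pushdown automata without silent moves is decidable~\cite{Sen05}, so this suffices.

First, the pairs $([c_1,\eta],[c_2,\eta])$ with $c_1\sim c_2$ and $\eta$ \emph{arbitrary} form a bisimulation. This is clear for the actions in $\Sigma\cup Y$. Whether $\st{next}$ is enabled depends only on $\eta$. If some value of $\eta$ is an integer at most $K$, take any sufficiently small $d>0$. Otherwise take the least $d$ that makes one of them such an integer. In both cases, $\st{next}$ leads from $[c_i,\eta]$ to $[c_i+d,\eta+d]$ for both $i$, and $c_1+d\sim c_2+d$.

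Second, consider the pairs $(c_1,c_2)$ for which $[c_1,\eta]$ and $[c_2,\eta]$ are bisimilar for some covering $\eta$. They form a timed bisimulation. During a delay $d$, the region of $\eta$ changes some number $m$ of times. Because $\eta$ covers, the regions over $X\cup Y$ change at exactly the same moments. So $m$ uses of the deterministic action $\st{next}$ lead from $[c_i,\eta]$ to $[c_i+d,\eta+d]$ for both $i$, and $\eta+d$ covers again. To match a transition, note that at most $2|X|$ clocks of $Y$ are needed for covering. Reset another one on both sides. The new valuation covers $c_1$, $c_2$ and all their successors by one transition, so we can match the transition as in $U$.
\end{proof}

\section{Timed systems with several stacks}

A dense-timed multi-stack pushdown automaton (dtMPDA)~\cite{AGK18} is a TPDA with $n$ stacks, in which each operation names its stack. Its charts have one track for each stack, so a regular set may compare ages on different stacks. A \emph{context} is a run that operates on at most one stack~\cite{QR05}. A \emph{phase} is a run that pops from at most one stack~\cite{LMP07}.

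\begin{theorem}\label{thm:ctx}
Model checking dtMPDA against \TEF\ is \Tower-complete if each modality ranges over the runs with at most $k$ contexts, where $k\ge1$ is part of the input.
\end{theorem}

This includes the $k$-round dtMPDA of~\cite{AGK18} with unrestricted modalities. Once the round is kept in the state, all their runs have at most $kn$ contexts.

\begin{proof}
Let $\Sys_i$ keep only the $\st{nop}$ transitions and the transitions on stack $i$. Theorem~\ref{thm:pre} holds for $\Sys_i$, with the other stacks as passive tracks, after the following changes. In Lemmas~\ref{lem:desc} and~\ref{lem:asc}, the passive tracks are added to the description of the last configuration. In Lemma~\ref{lem:long}, the passive symbols have age at least $z$, so they are old whenever $z>K$. The set $\Phi[q,\rho]$ now consists of tuples of words. A finite automaton reads these words one after the other, so the set is a finite union of products of regular languages, and we apply the construction to component $i$ of each product. In Lemma~\ref{lem:rec}, we list the passive stacks first in the code and stack $i$ next. The class is then the state reached after reading all the stacks as old points.

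The predecessors along $k$ contexts are obtained by applying $\Phi\mapsto\bigcup_i\Pre^*_{\Sys_i}(\Phi)$ exactly $k$ times. In a divergent run with at most $k$ contexts, the last context is divergent. So for recurrence we apply this operation $k-1$ times to $\bigcup_i\Rec_{\Sys_i}(\Phi)$. The rest is as in Theorem~\ref{thm:mc}.
\end{proof}

Behaviors with boundedly many phases also have bounded tree-width~\cite{MP11}. For them, timed emptiness is decidable~\cite{AGJK19}, and so are untimed parity games~\cite{Set09}. Timed nested reachability is not.

\begin{theorem}\label{thm:phase}
Model checking the formula $\EF(\st{end}\wedge x=0\wedge\neg\EF\,\st{err})$ is undecidable for dtMPDA with two stacks and one clock in which every run has at most three phases.
\end{theorem}

\begin{proof}
Take $f_1,f_2\colon A^*\to B^*$ as before. The automaton puts a bottom marker on each stack. During $[0,1)$ it guesses $u\in A^+$, pushing $f_1(u)$ on stack $1$ and $u$ on stack $2$. During $[1,2)$ it first moves $u$ from stack $2$ to stack $1$. It then pops these letters again, which yields $u$ in its original order, and pushes $f_2(u)$ on stack $2$. Marks on the first and last letter of $u$ show when each transfer is complete. At time $2$ it resets $x$ and enters $\st{end}$. The two periods are enforced with $x$ as in Theorem~\ref{thm:mc}, and within them the pushes may be timed freely.

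From $\st{end}$ a checker waits, and then scans stack $1$ and stack $2$ in zero time. Ignoring the bottom markers, it looks for symbols of age exactly $2$ on stack $1$ and of age exactly $1$ on stack $2$. It enters $\st{err}$ unless it finds none at all, or exactly one on each stack with the same letter. So $\st{err}$ is unreachable iff the two stacks hold the same word, pushed at distinct times, with corresponding letters exactly one time unit apart. Such a timing can be chosen iff $f_1(u)=f_2(u)$. Every run pops from stack $2$, then from stack $1$, then from stack $2$, so it has at most three phases.
\end{proof}

\section{Conclusion}

The ages on the stack of a TPDA can be removed without changing its timed language, but they change what is decidable in branching time. Regular sets of timed configurations support reachability and recurrence under any nesting of negations, at a cost that is necessarily non-elementary. They cannot support until, invariance along a run, or games.

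Several questions remain. Since synthesis is undecidable in general, it would be useful to find restrictions on the tests of ages that make games decidable and still express natural deadlines. For several stacks, our results leave bounded scope open. Finally, the lower bound of Theorem~\ref{thm:mc} needs unbounded nesting, and we do not know the exact complexity for formulas of small depth.

\end{document}
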